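\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\arccosh}{\mathop{\rm arccosh}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Soft Supersymmetry Breaking and Chebyshev Vacua\\
in ${\cal N}=2$ $SU(N)$ Yang--Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the vacuum of ${\cal N}=2$ $SU(N)$ super Yang--Mills theory with small
soft scalar masses, for every $N$ and for any ratio of the holomorphic mass
term $b$ to the non-holomorphic mass term $m^2>0$.
The main step is a sharp inequality: at each fixed value of $\avg{\tr\phi^2}$,
the Seiberg--Witten K\"ahler potential has a unique minimum, at the point where
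the characteristic polynomial is a rescaled Chebyshev polynomial.
These points form a complex line, on which the K\"ahler potential is
hypergeometric and strictly convex.
The vacuum is therefore unique and is fixed by one explicit equation.
It is in a Coulomb phase unless $(b/m^2)^N=1$, and we give all $2(N-1)$ scalar
masses in closed form.
We then include fermion masses.
In one open region of the six soft parameters the vacuum remains a Coulomb
vacuum exactly on the Chebyshev line, and in another it is a multi-monopole
point.
\end{abstract}

\section{Introduction}

The Seiberg--Witten solution of ${\cal N}=2$ super Yang--Mills theory
\cite{SW,SUN} provides the exact K\"ahler potential of a strongly coupled gauge
theory in four dimensions.
This makes it possible to follow soft supersymmetry (SUSY) breaking into the
infrared even when the breaking is not holomorphic.
Soft masses far below the strong scale $\Lambda$ generate a calculable
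potential on the moduli space, and the position of its minimum decides the
phase of the non-supersymmetric theory.

The early studies used ${\cal N}=2$ spurions, for $SU(2)$ \cite{ADKM} and for
higher rank \cite{AM,EMM}.
Such spurions do not contain an independent non-holomorphic scalar mass.
Luty and Rattazzi \cite{LR} removed this restriction with the method of
Ref.~\cite{AR}, and obtained the potential of the $SU(2)$ theory as a function
of all six real soft masses.
They found that a dominant scalar mass selects a Coulomb vacuum at the origin,
while dominant fermion masses select the monopole or dyon point.
The $SU(2)$ theory has since been used to study adjoint QCD \cite{CD} and
anomaly mediation \cite{OS}.

For $SU(N)$ the potential is just as easy to write down, but it depends on
$N-1$ complex moduli through the periods of a curve of genus $N-1$, and the
difficulty is to minimize it.
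With only a non-holomorphic mass $m^2$ the potential is $m^2K$, where $K$ is
the K\"ahler potential.
D'Hoker, Dumitrescu and Nardoni \cite{DDN} conjectured that $K$ is convex, with
its unique global minimum at the origin, and gave numerical evidence for $N=3$
and partial results for all $N$.
This vacuum is the starting point of the analysis of adjoint QCD in
Ref.~\cite{cascade}.
Once a holomorphic mass term is added, there is in general no symmetry to
suggest where the minimum should be, and to our knowledge it has not been found
for $N\ge3$.

Here we solve this problem for all $N$ and for the most general scalar masses.
A point of the moduli space is a polynomial $P(x)=x^N-Nv\,x^{N-2}+\cdots$, with
$v=\avg{\tr\phi^2}/2N$.
Let $T_v$ be the rescaled Chebyshev polynomial with the same $v$, defined by
\begin{equation}\label{cheb}
T_v(y+v/y)=y^N+(v/y)^N .
\end{equation}
Our main result is that for every complex $v$
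\begin{equation}\label{main}
K(P)\ge K(T_v),\qquad\hbox{with equality only for } P=T_v .
\end{equation}
The polynomials $T_v$ form a complex line, which we call the Chebyshev line.
It joins the origin to the $N$ multi-monopole points and to weak coupling.
Its real section is the scaling trajectory that Douglas and Shenker \cite{DS}
chose for their study of the large-$N$ limit.
\Eq{main} shows that this line is selected by the dynamics.

Since the holomorphic mass term depends only on $v$, \Eq{main} reduces the
minimization to one complex variable.
We compute $K$ on the line, show that it is strictly convex there, and obtain
the vacuum and the scalar spectrum for all values of the two mass terms.
The global minimum conjectured in Ref.~\cite{DDN} is the special case where the
holomorphic term vanishes.
We neither use nor claim convexity on the full moduli space.
Finally, we add fermion masses and find the vacuum in two open regions of the
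six-dimensional parameter space.

Our inputs are the Seiberg--Witten solution and the spurion analysis of
Refs.~\cite{AR,LR}.
All statements about vacua refer to the leading order in
$m_{\rm soft}/\Lambda$ at fixed $N$.

\section{Soft Masses in $SU(N)$ Super Yang--Mills}

This Section fixes our conventions and extends the potential of Ref.~\cite{LR}
to $SU(N)$.
The extension requires no new idea.

\subsection{The Supersymmetric Limit}

We set $\Lambda=1$ and absorb the vacuum angle into the phases of $\phi$ and
the soft terms.
The curve and the differential are \cite{SUN}
\begin{equation}
z+\frac1z=P(x),\qquad \lambda=x\,\frac{dz}{z}.
\end{equation}
The special coordinates $a^I$ and $a_{DI}=\partial{\cal F}/\partial a^I$, with
$I=1,\ldots,N-1$, are the periods of $\lambda/2\pi i$, and
$\tau_{IJ}=\partial a_{DI}/\partial a^J$.
We define
\begin{equation}\label{KU}
K=\frac1{2\pi}\sum_I\im\,(a^{I*}a_{DI}),\qquad
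U=\frac{N}{8\pi^2}\avg{\tr\phi^2}=\frac{N^2}{4\pi^2}\,v .
\end{equation}
The metric is $K_{I\bar J}=\im\tau_{IJ}/2\pi$.
When SUSY is broken, the purely holomorphic part of $K$ matters.
The duality-invariant choice in \Eq{KU} is the one that equals the VEV of
$(2/g^2)\tr\phi^\dagger\phi$ \cite{LR,CD,cascade}.

The prepotential obeys $\sum_Ia^Ia_{DI}-2{\cal F}=4\pi iU$ \cite{Matone}, so
\begin{equation}\label{grads}
4\pi i\,\partial_IK=\tau_{IJ}a^{J*}-a_{DI}^*,\qquad
4\pi i\,\partial_IU=\tau_{IJ}a^{J}-a_{DI}.
\end{equation}
We write $(\,\cdot\,,\cdot\,)$ and $\|\cdot\|$ for the Hermitian product and
norm given by the inverse metric.
With $Y=\im\tau$ and $p=a_D-\tau a$, \Eq{grads} gives
\begin{equation}\label{ident}
\|\partial K\|^2-\|\partial U\|^2
=\frac1{8\pi}\left[(p+2iYa)^\dagger Y^{-1}(p+2iYa)-p^\dagger Y^{-1}p\right]=K .
\end{equation}

\subsection{Spurions and the Potential}

The soft masses are a non-holomorphic scalar mass, a holomorphic scalar mass,
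and a fermion mass matrix, which we diagonalize using $SU(2)_R$.
We set trilinear terms to zero.
In terms of the bare parameters of Ref.~\cite{LR}, let
\begin{equation}
m^2=m_{\phi0}^2,\qquad
(\mu_\lambda,\ \mu_\chi,\ \mu_B^2)
=\frac{8\pi^2}{Ng_0^2}\,(m_{\lambda0},\ m_{\chi0},\ m_{B0}^2).
\end{equation}
The real and chiral RG-invariant scales of Refs.~\cite{AR,LR} are then
\begin{equation}
\ln\Lambda_R^2=-(\theta^2\mu_\lambda+{\rm h.c.})-\theta^2\bar\theta^2m^2,
\qquad
\ln\Lambda_S=-\theta^2\mu_\lambda .
\end{equation}
Each modulus $\tr\Phi^n/\Lambda_S^n$ is neutral under the anomalous $U(1)$ and
under the anomaly-free $U(1)_R$.
As for $SU(2)$, the terms that contribute to the potential are therefore
\begin{equation}
{\cal L}_{\rm eff}=\int d^4\theta\,\Lambda_R^2K
+\left(\int d^2\theta\,(\mu_\chi-\theta^2\mu_B^2)\Lambda_S^2\,U
+{\rm h.c.}\right),
\end{equation}
with $K$ and $U$ regarded as functions of the neutral moduli.
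Eliminating the auxiliary fields gives
\begin{equation}\label{V}
V=(m^2-|\mu_\lambda|^2)K
+\|\mu_\lambda^*\,\partial K-\mu_\chi\,\partial U\|^2-2\re(b^*U),
\end{equation}
where $b^*\equiv-(\mu_B^2+2\mu_\lambda\mu_\chi)$.
By \Eq{ident} this can be put in the $SU(2)_R$ invariant form
\begin{equation}\label{Vinv}
V=m^2K+(|\mu_\lambda|^2+|\mu_\chi|^2)\|\partial U\|^2
-2\re\left[\mu_\lambda\mu_\chi(\partial K,\partial U)\right]-2\re(b^*U).
\end{equation}
For $N=2$ it is the potential of Ref.~\cite{LR}.
At singular points we define $V$ as the lower limit from the smooth part of the
moduli space.
As in Ref.~\cite{LR}, condensates of the light charged fields are treated as
corrections of higher order in $m_{\rm soft}/\Lambda$.

\section{The K\"ahler Potential at Fixed $\tr\phi^2$}

In this Section we prove \Eq{main}.
We write $K$ as an integral over the $x$ plane, decompose the integrand into
functions of real polynomials, and bound each piece by Jensen's formula.
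For $N=2$ we always have $P=T_v$.
For $N\ge3$, the difference $P-T_v$ has degree at most $N-3$.

\subsection{An Area Integral}

For $w=z+1/z$ with $|z|\ge1$, define $G(w)=\ln|z|$.
This is the Green function of the interval $[-2,2]$.
Let $G_P(x)=G(P(x))$ and $G_0(x)=N\ln|x|$.

We apply the Riemann bilinear relation to the part of the curve that lies over
$|x|<R$.
Near the two points at infinity, $\lambda$ has the single-valued primitive
$\pm[Nx+O(1/x)]$, which maps each boundary circle to a curve enclosing the area
$\pi N^2R^2+O(R^{-2})$.
Hence
\begin{equation}
\frac i2\int\lambda\wedge\lambda^*=8\pi^3K+2\pi N^2R^2+O(R^{-2}).
\end{equation}
Each sheet contributes $\int|x|^2|\nabla G_P|^2d^2x$ to the left-hand side, and
$\pi N^2R^2$ is the same integral for $G_0$.
Therefore
\begin{equation}
4\pi^3K=\lim_{R\to\infty}\int_{|x|<R}d^2x\,|x|^2
\left(|\nabla G_P|^2-|\nabla G_0|^2\right).
\end{equation}
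The function $G_P$ is harmonic wherever it is nonzero, so
$\nabla^2G_P^2=2|\nabla G_P|^2$.
There is no singular term on the cuts, where the normal derivative of $G_P^2$
vanishes.
We now integrate by parts twice.
At infinity $G_P-G_0$ is harmonic and $O(|x|^{-2})$, so the angular average of
$G_P^2-G_0^2$ is $O(R^{-4})$ and the boundary terms drop out.
We obtain
\begin{equation}\label{area}
K(P)=\frac1{2\pi^3}\lim_{R\to\infty}\int_{|x|<R}d^2x\left(G_P^2-G_0^2\right).
\end{equation}
The right-hand side is continuous in $P$, so this also holds for singular
curves.

Other two-dimensional integrals for $K$ were given in Ref.~\cite{DDN}.
\Eq{area} is a regularized volume under the Ronkin function of the curve.
Kenyon and Okounkov \cite{KO} showed that among Harnack curves with fixed
boundary data, such a volume is smallest for the curve of genus zero.
That is the closest analog of \Eq{main} known to us.
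In our problem the coefficients are complex, and the minimizing curve is
generically smooth.

\subsection{Reduction to Real Polynomials}

We write $\avg{\cdots}_\psi$ for the average over an angle $\psi$.
Jensen's formula gives, for complex $w$, real $h$, $\sigma\ge0$ and $\rho>0$,
\begin{align}
\avg{\ln|w-2\cosh(\sigma+i\psi)|}_\psi&=\max\{G(w),\sigma\},\label{J1}\\
\avg{\ln|h-\rho\cos\psi|}_\psi&=\ln(\rho/2)+L(h/\rho),\label{J2}
\end{align}
where $L(t)=\arccosh|t|$ for $|t|\ge1$ and $L(t)=0$ otherwise.
In \Eq{J1} we insert the identity
$\ln|\zeta|=\ln2+\avg{\ln|\re(e^{-i\alpha}\zeta)|}_\alpha$.
The real part of $2e^{-i\alpha}\cosh(\sigma+i\psi)$ is a cosine in $\psi$ with
amplitude
\begin{equation}
\rho=2(\sinh^2\sigma+\cos^2\alpha)^{1/2}.
\end{equation}
\Eq{J2} then gives
$\max\{G,\sigma\}=\avg{\ln\rho+L(\re(e^{-i\alpha}w)/\rho)}_\alpha$.
Setting $w=0$ shows that $\avg{\ln\rho}_\alpha=\sigma$.
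Subtracting this and integrating over $\sigma$, we find
\begin{equation}\label{slice}
G(w)^2=\frac1\pi\int_0^{2\pi}d\alpha\int_0^\infty d\sigma\,
L\!\left(\frac{\re(e^{-i\alpha}w)}{\rho}\right).
\end{equation}
With $h_P=\re(e^{-i\alpha}P)$ and $h_T=\re(e^{-i\alpha}T_v)$, it follows that
\begin{align}
K(P)-K(T_v)&=\frac1{2\pi^4}\int_0^{2\pi}d\alpha\int_0^\infty d\sigma\,D,
\label{KD}\\
D&=\int d^2x\left[L(h_P/\rho)-L(h_T/\rho)\right].
\end{align}

The order of integration may be exchanged because the integral converges
absolutely.
To see this, let $\Psi(h)=\int_0^\infty d\sigma\,L(h/\rho)$ for $h\ge0$.
It vanishes unless $H^2\equiv h^2-4\cos^2\alpha>0$, and then the substitution
$2\sinh\sigma=H\sin\xi$ gives
\begin{equation}
\Psi'(h)=\int_0^{\pi/2}\frac{d\xi}{(4+H^2\sin^2\xi)^{1/2}}
\le\hbox{const}\times\frac{\ln(2+h)}{1+h},
\end{equation}
uniformly in $\alpha$.
Since $L$ is monotonic in $|t|$, the $\sigma$ integral of
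$|L(h_P/\rho)-L(h_T/\rho)|$ equals $|\Psi(|h_P|)-\Psi(|h_T|)|$.
The $\alpha$ integral of $\Psi'(|\re e^{-i\alpha}w|)$ is
$O(|w|^{-1}\ln^2|w|)$ at large $w$.
Integrating along the segment from $w=T_v$ to $w=P$, and using
$P-T_v=O(x^{N-3})$, we get a bound $O(|x|^{-3}\ln^2|x|)$, which is integrable
in the plane.

\subsection{Ellipses and Lines}

We now show that $D\ge0$ for almost every $\alpha$ and $\sigma$.
A rotation of $x$ only shifts $\alpha$, so at fixed $\rho$ we may take $v=s^2$
with $s\ge0$.
Writing $x=y+v/y$ with $y=re^{i\vartheta}$ and $r\ge s$, we have
\begin{equation}\label{hT}
h_T=\re\left[c(r)e^{iN\vartheta}\right],\qquad
c(r)=e^{-i\alpha}r^N+e^{i\alpha}(v/r)^N .
\end{equation}
The amplitude satisfies $|c|^2=r^{2N}+(v/r)^{2N}+2v^N\cos2\alpha$.
It increases strictly with $r$, starting from $|c(s)|=2s^N|\cos\alpha|$.
Apart from a set of measure zero there are two cases.

Suppose first that $\rho>|c(s)|$.
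Define $r_0>s$ by $|c(r_0)|=\rho$, and let $E$ be the ellipse $r=r_0$.
We sweep out the plane with the similar ellipses $\ell E$,
\begin{equation}
x=\ell\left(r_0e^{it}+\frac{v}{r_0}e^{-it}\right),\qquad
d^2x=\left(r_0^2-\frac{v^2}{r_0^2}\right)\ell\,d\ell\,dt .
\end{equation}
The reason for using these, and not the confocal ellipses of constant $r$, is
that the measure is uniform in $t$.
On $\ell E$ the function $h_P-\rho\cos\psi$ is a real trigonometric polynomial
in $t$ of degree $N$.
The coefficient of $e^{iNt}$ comes from $x^N$ alone, and equals
$\frac12\ell^Nc(r_0)$.
By Jensen's formula,
\begin{equation}\label{mahler}
\avg{\ln|h_P-\rho\cos\psi|}_t\ge\ln(\ell^N\rho/2),
\end{equation}
with equality if all $2N$ zeros in $t$ are real.
Averaging over $\psi$ and using \Eq{J2}, we obtain
\begin{equation}\label{bound}
\avg{L(h_P/\rho)}_t\ge N\ln\ell .
\end{equation}

For $\ell>1$ the Chebyshev polynomial saturates this bound.
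As $x$ goes around $\ell E$, the point $y$ winds once around the origin with
$r>r_0$.
The phase $N\vartheta+\arg c(r)$ in \Eq{hT} therefore advances by $2\pi N$ and
passes through $2N$ successive multiples of $\pi$.
At these points $h_T=\pm|c(r)|$ with alternating signs, and $|c(r)|>\rho$.
Thus $h_T-\rho\cos\psi$ has $2N$ real zeros for every $\psi$, and \Eq{mahler}
is an equality.
For $\ell<1$ we have $|h_T|\le\rho$, so $L(h_T/\rho)=0$.
Combining the two regions gives
\begin{equation}\label{inside}
D\ge\int_{{\rm inside}\ E}d^2x\,L(h_P/\rho)\ge0 .
\end{equation}

Suppose next that $\rho<|c(s)|$.
Then $s>0$, and since $L$ is even we may take $|\alpha|<\pi/2$.
We sweep out the plane with horizontal lines.
On such a line, $h_P-\rho\cos\psi$ and $h_T-\rho\cos\psi$ are real polynomials
of degree $N$ in $\xi=\re x$.
Their three highest coefficients agree, and the leading one is $\cos\alpha>0$.

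The second polynomial has $N$ real zeros.
Indeed, on a line with $\im x>0$ the angle $\vartheta$ runs from $0$ to $\pi$
as $\xi$ decreases from $+\infty$ to $-\infty$.
Since $\re c(r)>0$, we have $|\arg c|<\pi/2$, so the phase in \Eq{hT} passes
through $j\pi$ for $j=1,\ldots,N-1$.
At these points $(-1)^jh_T\ge|c(s)|>\rho$.
Together with the behavior at $\xi=\pm\infty$, this gives $N$ sign changes.
Lines with $\im x<0$ are treated in the same way.

For any complex $\zeta$,
\begin{equation}
\int_{-R}^Rd\xi\,\ln|\xi-\zeta|=2R\ln R-2R+\pi|\im\zeta|+O(1/R).
\end{equation}
If $\zeta_j$ are the zeros of $h_P-\rho\cos\psi$, we therefore have
\begin{equation}
\int_{-\infty}^\infty d\xi\,
\ln\left|\frac{h_P-\rho\cos\psi}{h_T-\rho\cos\psi}\right|
=\pi\sum_j|\im\zeta_j|\ge0 .
\end{equation}
Averaging over $\psi$ and integrating over $\im x$ gives $D\ge0$ in this case
too.
By \Eq{KD}, $K(P)\ge K(T_v)$.

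\subsection{Uniqueness and Stability}

\Eq{inside} applies for all $\alpha$ when $\sigma$ is large enough, and it
gives three further facts that we will need.

First, the inequality is strict for $P\ne T_v$.
On $E$ there are $2N$ equally spaced values $t_j$ at which $h_T=(-1)^j\rho$.
The difference $\delta h=h_P-h_T$ has degree less than $N$ in $t$, so
\begin{equation}
\sum_j(-1)^j\,\delta h(t_j)=0 .
\end{equation}
If all the terms vanish, then $\delta h$ has too many zeros and vanishes on
$E$.
Being harmonic, it then vanishes everywhere, which for $P\ne T_v$ can happen
for at most two values of $\alpha$.
For all other $\alpha$ some term is positive, so $|h_P|>\rho$ on an open set
inside $E$, and $D>0$.
This completes the proof of \Eq{main}.

Second, the minimum is non-degenerate.
Take $P=T_v+\epsilon Q$ with $Q\ne0$ fixed, $\deg Q\le N-3$, and $\epsilon>0$
small.
Near the point $t_j$ just found, $|h_T|$ falls below $\rho$ at most
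quadratically along $E$ and at most linearly across it.
Hence $|h_P|-\rho$ is at least of order $\epsilon$ on a patch inside $E$ of
length $\sim\epsilon^{1/2}$ and depth $\sim\epsilon$.
On this patch $L$ is at least of order $\epsilon^{1/2}$, so
$\liminf D/\epsilon^2>0$.
By Fatou's lemma the same is true of $[K(P)-K(T_v)]/\epsilon^2$.
At smooth points of the Chebyshev line, the Hessian of $K$ at fixed $v$ is
therefore positive definite.

Third, $K(P)-K(T_v)\to\infty$ if $P$ goes to infinity with $v$ bounded.
Any such sequence has a subsequence on which $P$, divided by its largest
coefficient, converges to a nonzero polynomial.
Then $|h_P|\to\infty$ for almost all $\alpha$ and $x$, and the claim follows
from \Eq{inside} and Fatou's lemma.

\section{The Chebyshev Line}

We next compute $K$ on the line, writing
\begin{equation}
K(T_v)=\frac{N^2}{4\pi^2}\,k(v).
\end{equation}
The critical values of $T_v$ are among $\pm2v^{N/2}$, so the curve is singular
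only at $v^N=1$.
These are the multi-monopole points.
Rotating $x$ in \Eq{area} shows that $k$ is invariant under
$v\to e^{2\pi i/N}v$.
The periods along the real trajectory were studied in Refs.~\cite{DS,DDGN}, and
we rederive what we need.

\subsection{Periods and K\"ahler Potential}

Take $v>1$ and set $x=2\sqrt v\cos\vartheta$, so that
$T_v=2v^{N/2}\cos N\vartheta$.
There are $N$ real cuts centered at $\vartheta_j=\pi(j-\frac12)/N$, separated
by gaps centered at $\vartheta=\pi I/N$.
The $I$th $A$-cycle surrounds the first $I$ cuts, and the $I$th $B$-cycle runs
through the $I$th gap.
The period around one cut is the average of $x$ over $|z|=1$, and
$a_{DI}=(i/\pi)\int_{\rm gap}G_P\,dx$.
With $\nu=1/N$ this gives
\begin{equation}\label{periods}
a^I=a(v)\,\frac{\sin(\pi I/N)}{\sin(\pi/2N)},\qquad
a_{DI}=i\,d(v)\sin(\pi I/N),
\end{equation}
where
\begin{align}
a(v)&=\sqrt v\,\avg{\cos[\nu\arcsin(v^{-N/2}\cos\psi)]}_\psi
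=\sqrt v\,F(-\tfrac\nu2,\tfrac\nu2;1;v^{-N}),\\
d(v)&=\frac{2\sqrt v}{\pi}\int d\epsilon\,\cos\epsilon\,
\arccosh(v^{N/2}\cos N\epsilon).
\end{align}
Here $F={}_2F_1$, and the last integral is over the interval around
$\epsilon=0$ on which $v^{N/2}\cos N\epsilon\ge1$.
At the multi-monopole point we find $a(1)=(2N/\pi)\sin(\pi/2N)$ and
$d=(v-1)+O((v-1)^2)$, while $a'$ diverges logarithmically.
Substituting in \Eq{KU} and continuing analytically in $v$, we obtain
\begin{equation}\label{kad}
k=\frac{a^*d+a\,d^*}{a(1)} .
\end{equation}

The hypergeometric series shows that $a$ solves
\begin{equation}\label{ode}
f''=qf,\qquad q=\frac{v^{N-2}}{4(1-v^N)} .
\end{equation}
The monodromy around $v=1$, where the $B$-cycles shrink, adds $\pm a_{DI}$ to
$a^I$.
Hence $d$ solves the same equation.
The Wronskian is constant, and its limit at $v=1$ is $ad'-a'd=a(1)$.
\Eq{kad} then implies
\begin{equation}\label{kids}
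k_{vv}=qk,\qquad k\,k_{v\bar v}=|k_v|^2-1,\qquad k_v\,a-k\,a'=a^* .
\end{equation}
Also $k(1)=0$ and $k_v(1)=1$, while $k_{v\bar v}\to+\infty$ as $v\to1$.

Near $v=0$, a basis of solutions of \Eq{ode} is
\begin{equation}
f_0=F(-\tfrac\nu2,-\tfrac\nu2;1-\nu;v^N),\qquad
f_1=v\,F(\tfrac\nu2,\tfrac\nu2;1+\nu;v^N).
\end{equation}
The ${\bf Z}_N$ symmetry forbids cross terms, so $k=c_0|f_0|^2+c_1|f_1|^2$.
Positivity of the metric requires $c_1>0$, \Eq{kids} gives $c_0c_1=-1$, and
$k(1)=0$ fixes the ratio.
The result is
\begin{equation}\label{k}
k=\gamma|f_1|^2-\frac1\gamma|f_0|^2,\qquad
\gamma=\frac{f_0(1)}{f_1(1)}
=\frac{\Gamma(1-\nu)\,\Gamma(1+\frac\nu2)^2}
{\Gamma(1+\nu)\,\Gamma(1-\frac\nu2)^2}.
\end{equation}
As a check, for $N=2$ and $N=3$ the functions $f_0$ and $f_1$ agree with the
hypergeometric and Appell periods listed in Ref.~\cite{DDN}, restricted to the
line.
At large $v$ we have $a\simeq\sqrt v$ and
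$d\simeq a(1)\sqrt v\,(\ln v+C_N)$ with $C_N$ a real constant, so
\begin{equation}\label{large}
k=2|v|(\ln|v|+C_N)+O(|v|^{1-N}\ln|v|).
\end{equation}
This expansion can be differentiated term by term.

\subsection{Convexity}

The real Hessian of $k$ is positive definite if and only if
\begin{equation}
\eta\equiv\frac{|k_{vv}|}{k_{v\bar v}}=\frac{|q\,k|}{k_{v\bar v}}<1 .
\end{equation}
We prove this with the maximum principle.
\Eq{kids} gives $\partial_v\partial_{\bar v}\ln|k|=-1/k^2$.
The metric $k_{v\bar v}$ has the form of \Eq{kad} with $(a,d)$ replaced by
$(a',d')$, whose Wronskian is $-q\,a(1)$.
The same algebra then gives
$\partial_v\partial_{\bar v}\ln k_{v\bar v}=-|q|^2/k_{v\bar v}^2$.
Wherever $\eta\ne0$, we therefore have
\begin{equation}\label{maxp}
\partial_v\partial_{\bar v}\ln\eta=\frac{\eta^2-1}{k^2}\ge\frac{2\ln\eta}{k^2}.
\end{equation}

At $v^N=1$ the product $qk$ stays bounded and $k_{v\bar v}$ diverges, so
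$\eta\to0$.
Thus $\eta$ is continuous on the whole plane, and by \Eq{large} it tends to 1
at infinity.
If $\eta$ exceeded 1 anywhere, it would have a maximum at which the left-hand
side of \Eq{maxp} is positive, which is impossible.
If $\eta=1$ at some point, the strong maximum principle would give
$\eta\equiv1$ on a connected component of the set $\eta>0$.
This is also impossible, because $\eta$ vanishes on the boundary of that
component.

We conclude that $\eta<1$ everywhere.
Since $k$ is continuously differentiable at the points $v^N=1$, it is strictly
convex on the entire plane.
By \Eq{large} it grows faster than linearly, so $v\mapsto k_{\bar v}$ is a
homeomorphism of the plane onto itself.

\section{Vacuum Structure}

We now apply these results to the potential of Section 2, beginning with scalar
masses alone.

\subsection{General Scalar Masses}

Set $\mu_\lambda=\mu_\chi=0$.
By \Eq{large}, the potential is unbounded below if $m^2<0$, or if $m^2=0$ and
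$b\ne0$.
For $m^2>0$ we define $\kappa=b/m^2$ and write
\begin{equation}\label{Vscalar}
\frac{V}{m^2}=\left[K(P)-K(T_v)\right]
+\frac{N^2}{4\pi^2}\left[k(v)-2\re(\kappa^*v)\right].
\end{equation}
The first bracket is minimized only at $P=T_v$, and the second is strictly
convex.
For every $\kappa$ there is thus exactly one global minimum.
It is the point $P=T_v$, with $\avg{\tr\phi^2}=2Nv\Lambda^2$, where $v$ solves
\begin{equation}\label{vac}
\frac{b}{m^2}=k_{\bar v}=\gamma f_1\,(f_1')^*-\frac1\gamma f_0\,(f_0')^* .
\end{equation}
As $\kappa$ varies, the vacuum moves continuously and covers the Chebyshev line
exactly once.

If $\omega^N=1$, the ${\bf Z}_N$ symmetry gives $k_{\bar v}(\omega)=\omega$.
The minimum is therefore at a singular point if and only if $\kappa^N=1$.
For all other $\kappa$ the theory is in a Coulomb phase with $N-1$ massless
photons.
At small but finite $m/\Lambda$, the monopoles must be kept in the effective
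theory in $N$ windows around these values of $\kappa$.
The windows shrink to points as $m/\Lambda\to0$, and we do not analyze their
interior.

Some limits of \Eq{vac} are simple.
For $b=0$ the vacuum is the origin, with energy
$-N^2m^2\Lambda^2/(4\pi^2\gamma)$.
For large $|\kappa|$ it is at weak coupling, with
$|v|\simeq e^{|\kappa|-1-C_N}$.
For $N\to\infty$ and $|v|<1$ we have $k\to|v|^2-1$, so that $v=\kappa$.
Also, \Eq{kids} gives $k\,k_{v\bar v}=|\kappa|^2-1$.
For every $N$, the vacuum thus lies in the strong-coupling region $K<0$ of
Ref.~\cite{DDN} precisely when $|b|<m^2$.

\subsection{The Scalar Spectrum}

To find the masses we need $\tau_{IJ}$ on the line.
It is diagonal in the basis $\sin(\pi pI/N)$, $p=1,\ldots,N-1$, used in
Ref.~\cite{DS}.
To see this, take $v>1$ and consider the holomorphic differentials
\begin{equation}
\frac{\sin[(N-p)\vartheta]\,d\vartheta}{(v^N\cos^2N\vartheta-1)^{1/2}} .
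\end{equation}
Their integrals over the $j$th cut and the $I$th gap are, up to a common
factor,
\begin{equation}
\cos(p\vartheta_j)\,F(\tfrac{p}{2N},1-\tfrac{p}{2N};1;v^{-N}),\qquad
i\sin(\pi pI/N)\,F(\tfrac{p}{2N},1-\tfrac{p}{2N};1;1-v^{-N}).
\end{equation}
Both follow by termwise integration of the series
$\cos(c\xi)/\cos\xi=F(\frac{1-c}2,\frac{1+c}2;\frac12;\sin^2\xi)$, with
$c=1-p/N$.
Summing over the first $I$ cuts gives the eigenvalues
\begin{equation}\label{taup}
\tau_p(v)=2i\sin\frac{\pi p}{2N}\;
\frac{F(\frac{p}{2N},1-\frac{p}{2N};1;1-v^{-N})}
{F(\frac{p}{2N},1-\frac{p}{2N};1;v^{-N})},
\end{equation}
which we continue analytically along the line.

In special coordinates $V_{I\bar J}=m^2\im\tau_{IJ}/2\pi$, and \Eq{grads} gives
\begin{equation}
V_{IJ}=\frac{m^2}{4\pi i}\,\frac{\partial\tau_{IJ}}{\partial a^M}
\left(a^{M*}-\kappa^*a^M\right).
\end{equation}
By \Eq{periods}, the vector in parentheses is tangent to the line.
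It equals $(a^*-\kappa^*a)/a'$ times $da^M/dv$.
In the vacuum $\kappa^*=k_v$, so this factor is $-k$ by \Eq{kids}.
Hence $V_{IJ}=-m^2k\,\tau_{IJ}'/4\pi i$, and the $2(N-1)$ real scalars have
masses
\begin{equation}\label{masses}
M^2_{p,\pm}=m^2\left(1\pm\frac{|k\,\tau_p'|}{2\im\tau_p}\right).
\end{equation}
Sections 3.4 and 4.2 show that the Hessian of \Eq{Vscalar} is positive
definite, so all of these are strictly positive for $\kappa^N\ne1$.
On the circle $|b|=m^2$ we have $k=0$, and all the scalars are degenerate with
mass $m$.

\subsection{Small Fermion Masses}

Fermion masses bring in the inverse metric, but the Chebyshev line remains
special.
Use as coordinates $v$ and the coefficients $\epsilon$ of $P-T_v$.
Near a smooth point of the line, \Eq{main} implies $K=K(T_v)+O(\epsilon^2)$.
Then $\partial_\epsilon K$ and the mixed components of the metric are
$O(\epsilon)$, while $U$ does not depend on $\epsilon$.
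For arbitrary soft masses, \Eq{V} becomes
\begin{equation}\label{V1}
V=\frac{N^2}{4\pi^2}\left[(m^2-|\mu_\lambda|^2)\,k
+\frac{|\mu_\lambda^*k_v-\mu_\chi|^2}{k_{v\bar v}}-2\re(b^*v)\right]
+O(\epsilon^2).
\end{equation}
Every smooth stationary point of the bracket is thus an exact stationary point
of the full potential.
The bracket is the $SU(2)$ potential of Ref.~\cite{LR}, with the K\"ahler
function replaced by \Eq{k}.

Now fix $m^2>0$ and $b$ with $\kappa^N\ne1$, and let $P_0$ be the vacuum given
by \Eq{vac}.
Choose a small ball around $P_0$ on which the Hessian of \Eq{Vscalar} is
positive definite.
For small enough fermion masses, $V$ is still strictly convex on this ball.
The bracket in \Eq{V1} has a stationary point in the ball, which is therefore
the only minimum there.
Outside the ball we use
\begin{equation}
V\ge(m^2-|\mu_\lambda|^2)K-2\re(b^*U).
\end{equation}
By Section 3.4 and \Eq{large}, the right-hand side tends to infinity at large
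moduli, uniformly for small $\mu_\lambda$.
By continuity, it exceeds the minimum of \Eq{Vscalar} by a fixed amount
everywhere outside the ball when $\mu_\lambda$ is small.
Since $V(P_0)$ changes only at second order in the fermion masses, the minimum
in the ball is the global one.

There is thus an open region of the six soft parameters, containing all scalar
masses with $m^2>0$ and $\kappa^N\ne1$, in which the vacuum is unique, is in a
Coulomb phase, and lies exactly on the Chebyshev line.

\subsection{The Multi-Monopole Points}

Let $\mu_1\ge\mu_2$ be the absolute values of $\mu_\lambda$ and $\mu_\chi$,
which need not be small compared to $m$.
Suppose that
\begin{equation}\label{region}
b=\beta\omega,\qquad \omega^N=1,\qquad\beta>0,\qquad
\mu_2^2<t\equiv m^2-\beta<\mu_1^2 .
\end{equation}
Using \Eq{ident}, we can write \Eq{Vinv} as
\begin{align}
V&=\beta\left[K-2\re(\omega^*U)\right]+{\cal Q},\label{split}\\
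{\cal Q}&=t\,\|\partial K\|^2+(\mu_1^2+\mu_2^2-t)\|\partial U\|^2
-2\re\left[\mu_\lambda\mu_\chi(\partial K,\partial U)\right].
\end{align}
The $2\times2$ Hermitian form defining ${\cal Q}$ has determinant
$(\mu_1^2-t)(t-\mu_2^2)>0$ and is positive definite.
Moreover ${\cal Q}\to0$ as $v\to\omega$ along the line, because $k_{v\bar v}$
diverges.
By Section 5.1, the bracket in \Eq{split} has its unique minimum at the same
point.
The global minimum of $V$ is therefore the multi-monopole point $v=\omega$.

This remains true when $b$ is shifted by a small complex $\delta b$, which adds
$-2\re(\delta b^*U)$ to $V$.
Near the multi-monopole point the $a_{DI}$ are good coordinates, the
derivatives $\partial U/\partial a_{DI}$ are all nonzero, and the diagonal
metric components grow as $\ln(1/|a_{DI}|)$ \cite{DS,DDGN}.
Let $\Delta=\max_I|a_{DI}|$.
The Cauchy--Schwarz inequality gives
$\|\partial U\|^2\ge\hbox{const}/\ln(1/\Delta)$, so ${\cal Q}$ dominates the
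$O(\Delta)$ change in $U$ in a fixed neighborhood of this point.
Outside that neighborhood, the excess of the bracket over its minimum is at
least a positive constant times the absolute change in $U$, by Section 3.4 and
\Eq{large}.
It therefore dominates for small $\delta b$.
The multi-monopole point is thus the vacuum in an open region of the six soft
parameters containing \Eq{region}.
There the fermion masses make the monopoles condense, as described in
Refs.~\cite{LR,DS}.

We can also locate the first-order transition noted for $SU(2)$ in
Ref.~\cite{LR}.
For $b=\mu_\chi=0$,
\begin{equation}
V=(m^2-|\mu_\lambda|^2)K+|\mu_\lambda|^2\|\partial K\|^2
=m^2\|\partial K\|^2+(|\mu_\lambda|^2-m^2)\|\partial U\|^2 .
\end{equation}
If $m^2>|\mu_\lambda|^2$, both terms of the first form are minimized at the
origin.
If $0\le m^2<|\mu_\lambda|^2$, the second form is non-negative and vanishes
only where $\|\partial U\|=0$.
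These are the $N$ vacua of the ${\cal N}=1$ theory, at the multi-monopole
points \cite{DS}.
The vacuum jumps at $m^2=|\mu_\lambda|^2$ for every $N$.

\section{Conclusions}

We have shown that at fixed $\avg{\tr\phi^2}$ the K\"ahler potential of
${\cal N}=2$ $SU(N)$ super Yang--Mills theory is minimized by a Chebyshev
polynomial, and that the minimum is a strictly convex function of
$\avg{\tr\phi^2}$.
For small scalar masses this gives the complete vacuum structure at leading
order, for every $N$.
The vacuum is given by \Eq{vac} and its spectrum by \Eq{masses}.
The Coulomb phase found for $SU(2)$ in Ref.~\cite{LR} persists for any rank and
any holomorphic mass term, apart from $N$ isolated values of $b/m^2$.

With fermion masses our results are less complete.
\Eq{V1} gives exact stationary points for all values of the soft terms, but we
have identified the global minimum only in the regions described in Sections
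5.3 and 5.4.
Elsewhere the vacuum may leave the Chebyshev line, for example for a locus
where only some of the monopoles are massless.
We have also not excluded metastable vacua.
It would be interesting to know whether \Eq{main} has a counterpart for other
gauge groups, and how the line of Coulomb vacua found here joins the cascade of
transitions proposed in Ref.~\cite{cascade} when the soft masses approach
$\Lambda$.

\end{document}
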